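\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textnormal{\alph*)},noitemsep,topsep=3pt,leftmargin=0.7cm}

\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\h{\mathbf{h}}
\def\Y{\mathcal{Y}}
\def\N{\mathcal{N}}
\def\z{\mathfrak{z}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Calogero-Moser spaces and affine bundles over Hilbert schemes]{Smooth Calogero-Moser spaces are stably affine bundles over Hilbert schemes}
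\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an algebraic counterpart of the hyper-K\"ahler rotation between Calogero-Moser spaces and Hilbert schemes. After multiplication by an affine space, every smooth Calogero-Moser space of type $G(l,1,n)$ becomes a torsor under a vector bundle over the corresponding Hilbert scheme. In particular, the centres of the rational Cherednik algebras at all smooth parameters are stably isomorphic. We prove analogous results for all complex reflection groups, all wreath products, and all conical symplectic resolutions with finitely many torus-fixed points. They follow from an algebraic version of Ehresmann's fibration theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The centre $Z_\h$ of a rational Cherednik algebra ``at $t=0$'' is the coordinate ring of the generalized Calogero-Moser space $\Y_\h$ of Etingof and Ginzburg \cite{EG}. For the group $G(l,1,n)$, a smooth $\Y_\h$ is diffeomorphic to a component $\Hilb_K^\nu$ of the $\Z/l\Z$-fixed locus in the Hilbert scheme of $K$ points in $\C^2$. Here $\nu$ is an $l$-core and $K=nl+|\nu|$. This goes back to Nakajima and Wilson for $l=1$ (see \cite{Wil}), and was developed by Gordon \cite{Gor} for all $l$. For suitable $\h$, the diffeomorphism is a composition of maps between cyclic quiver varieties,
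\begin{equation}\label{chain}
\Y_\h \xrightarrow{\ \mathsf{EG}\ } \mathcal{X}_\theta(n\delta) \xrightarrow{\ \mathsf{reflections}\ } \mathcal{X}_{-\mathbf{\frac12}}(\gamma) \xrightarrow{\ \mathsf{rotation}\ } \mathcal{M}_{-\mathbf 1}(\gamma)\cong \Hilb_K^\nu ,
\end{equation}
whose effect on $\C^*$-fixed points was determined by Przezdziecki \cite{Prz}.

The first two maps in \eqref{chain} are algebraic, but the third is a rotation of complex structure. It cannot be replaced by an isomorphism, because $\Y_\h$ is affine while $\Hilb_K^\nu$ contains projective curves (unless $n=l=1$). Nevertheless, the two varieties share many algebraic invariants. They have the same point counts over finite fields of large characteristic, by Nakajima's appendix to \cite{CBV}, the same mixed Hodge structures \cite{HLR}, and the same Voevodsky motive, by a theorem of Hoskins and Pepin Lehalleur \cite[Appendix B]{HPL}. Related questions in motivic homotopy theory were studied by Totaro \cite{Tot}. In this paper we compare the varieties themselves.

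\subsection{Main results.}
By an \emph{affine bundle} we mean a torsor under a vector bundle. Two varieties are \emph{stably isomorphic} if they become isomorphic after multiplication by some $\A^N$.

\begin{theorem}[see \S\ref{sec:cyclic}]\label{thmA}
Let $\Y_\h$ and $\Y_{\h'}$ be smooth Calogero-Moser spaces of type $G(l,1,n)$ and let $\nu$ be an $l$-core. Then, for all large $N$:
\begin{enumerate}
\item The variety $\Y_\h\times\A^N$ is the total space of an affine bundle over $\Hilb_K^\nu$.
\item For $\nu=\varnothing$, the tautological bundles of $\Y_\h\cong\mathcal X_\theta(n\delta)$ and $\Hilb_K^\nu$ have isomorphic pullbacks to this total space.
\item There is an isomorphism of algebras $Z_\h[z_1,\dots,z_N]\cong Z_{\h'}[z_1,\dots,z_N]$.
\end{enumerate}
\end{theorem}

Restricting the projection to $\Y_\h\times\{0\}$ gives a \emph{morphism} $\Y_\h\to\Hilb_K^\nu$ which is a homotopy equivalence. For $l=1$, part b) lifts it to a $\GL_n$-equivariant polynomial map, which turns each solution of $[X,Y]+JI=\mathrm{Id}$ into a pair of commuting matrices with a cyclic vector.

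Our second result shows that the phenomenon is not special to cyclic quivers.

\begin{theorem}[see \S\ref{sec:conical}]\label{thmB}
Let $Y$ be a conical symplectic resolution. Suppose that a torus acts on $Y$ symplectically, commuting with the conical action, with finitely many fixed points. Then all affine fibres of the universal Poisson deformation of $Y$ are stably isomorphic, and become affine bundles over $Y$ after multiplication by an affine space. The same conclusions hold for:
\begin{enumerate}
\item the smooth Calogero-Moser spaces of any complex reflection group $W\subset\GL(\mathfrak h)$, with $Y$ any projective symplectic resolution of $(\mathfrak h\oplus\mathfrak h^*)/W$;
\item the smooth Calogero-Moser spaces of $\Gamma\wr S_n$, for any finite $\Gamma\subset\SL_2(\C)$, with $Y$ the Hilbert scheme of $n$ points on the minimal resolution of $\C^2/\Gamma$.
\end{enumerate}
\end{theorem}

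Some cases were known. Twisted cotangent bundles of a flag variety are affine bundles over a common base, and this covers $l=1$, $n=2$. For $n=1$, Theorem \ref{thmA}\,c) follows from Danielewski's fibre product construction (see \cite{Fie}). Dubouloz \cite{Dub} proved a similar result for complements of cuspidal hyperplane sections of cubic surfaces. Our argument does not start from a common base. It applies to the following class of families.

\begin{definition}\label{def:adm}
Let $X$ be a smooth irreducible quasi-projective variety. A morphism $t\colon X\to\A^1$ is \emph{admissible} if there are open subsets $\varnothing=U_0\subset U_1\subset\dots\subset U_a=X$ such that the reduced strata $Z_i:=U_i\setminus U_{i-1}$ have the following properties:
\begin{enumerate}
\item $Z_i$ is isomorphic over $\A^1$ to $Z_{i,0}\times\A^1$, for some variety $Z_{i,0}$;
\item $Z_i$ is a closed subset of an affine open subset of $X$;
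\item $Z_{1,0}$ is an affine space.
\end{enumerate}
\end{definition}

No condition is imposed on the closures of the strata. In our applications these closures do vary with $t$.

\begin{theorem}[Algebraic Ehresmann theorem, see \S\ref{sec:proofC}]\label{thmC}
Let $t\colon X\to\A^1$ be admissible and let $\mathcal J\to X$ be an affine bundle whose total space is affine. Write $\mathcal J_0$ for its fibre over $0\in\A^1$. Then, for all large $N$, there is an isomorphism over $\A^1$
\[ \mathcal J\times\A^N\ \cong\ (\mathcal J_0\times\A^N)\times\A^1 .\]
\end{theorem}

Such a bundle $\mathcal J$ always exists, by Jouanolou's trick \cite{Jou}. Condition c) cannot be omitted (Example \ref{ex}). Our isomorphisms are not constructed $\C^*$-equivariantly, and we do not give a bound for $N$.

\subsection{The strategy.}
The usual proof of Ehresmann's theorem glues local flows by a partition of unity. We compose the flows instead, beginning with the deepest stratum and ending with the open one. In \S\ref{sec:flows} we show that the resulting chains, with a given starting point and a given final value of $t$, form an affine space after stabilization. Pairs of chains with a common starting point then give a correspondence which trivializes the family.

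It remains to find a complete algebraic flow near each stratum. In \S\ref{sec:charts} we construct one on an \'etale chart. In \S\ref{sec:boxes} we use the open affine space to transfer it to a vector bundle over $X$.

Several ingredients are adapted from earlier work. Composing flows, extending them across divisors and making them avoid subsets of codimension two are techniques from Gromov's theory of sprays \cite{Gro}. Proposition \ref{chart} is a relative of Gabber's presentation lemma (see \cite{CHK}). Generic projections, combined with perturbations by multiples of a denominator, were also used by Banecki \cite{Ban}.

\section{Affine bundles and stable fibrations}

We collect some consequences of theorems of Lindel and Asanuma. Varieties are separated and defined over $\C$, unless stated otherwise. We identify vector bundles with their total spaces. Recall that the complement of a non-empty affine open subset of a smooth irreducible variety is a divisor.

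\subsection{Cylinders.}
A \emph{cylinder} is a smooth affine variety $V$ together with an isomorphism $V\cong B\times\A^1$. We write $\tau\cdot v$ for the translate of $v\in V$ by $\tau\in\A^1$. A variety over $\A^1$ is a \emph{trivial family} if it is isomorphic over $\A^1$ to a product.

\begin{lemma}\label{lindel}
Let $B$ be a smooth affine variety.
\begin{enumerate}
\item If $F\to B$ is a vector bundle, then every vector bundle on $F$ is pulled back from $B$.
\item An affine bundle or a $\C^*$-torsor over a cylinder is a cylinder, in such a way that the projection commutes with translations.
\item Let $B\to\A^1$ be a morphism. If some vector bundle $F$ over $B$ is a trivial family, then so is $B\times\A^N$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lindel \cite{Lin} proved that, for $B$ smooth and affine, every vector bundle on $B\times\A^1$ is pulled back from $B$. For a), apply this to the pullback under scalar multiplication $F\times\A^1\to F$, and compare the restrictions to $0$ and $1$. Part b) follows because an affine bundle over an affine variety has a section, and a $\C^*$-torsor is determined by a line bundle. For c), choose $F'$ with $F\oplus F'$ trivial of rank $N$. Then $B\times\A^N$ is a vector bundle over the trivial family $F$, so Lindel's theorem applies again.
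\end{proof}

\subsection{Stable fibrations.}

\begin{definition}
A smooth affine morphism $W\to B$ of smooth varieties is a \emph{stable fibration} if there are $N,r$ such that $W_b\times\A^N\cong\A^r_{\kappa(b)}$ for every point $b$ of the scheme $B$, closed or not.
\end{definition}

\begin{lemma}\label{asanuma}
If $W\to B$ is a stable fibration and $B$ is affine, then $W\times\A^N$ is a vector bundle over $B$ for all large $N$. Stable fibrations are preserved by composition and by base change to a smooth variety.
\end{lemma}

\begin{proof}
By Asanuma's theorem \cite[Theorem 3.4]{As}, if $W'\to B$ is a flat morphism of affine varieties with all fibres $\A^r_{\kappa(b)}$, then $W'\times\A^N$ is isomorphic over $B$ to a vector bundle over $B\times\A^N$, for some $N$. Together with Lemma \ref{lindel}\,a) this gives the first claim. The claim about base change is clear.

For a composition $W'\to W\to B$ we may assume $B$ to be affine. For large $N$ and $N'$, the variety $W'\times\A^{N+N'}$ is a vector bundle over $W\times\A^N$, which is a vector bundle over $B$. By Lemma \ref{lindel}\,a) it is a vector bundle over $B$.
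\end{proof}

\section{Composition of flows}\label{sec:flows}

In this section we prove that a family is stably trivial if it has a complete flow near each stratum.

\subsection{Flow boxes.}
Let $E$ be a smooth irreducible variety with a morphism $t\colon E\to\A^1$.

\begin{definition}
A \emph{flow box} along a subvariety $Z\subset E$ is an open subset $V\subset E$ with the structure of a cylinder, such that $Z$ is a closed translation-invariant subset of $V$ and
\[ t(\tau\cdot z)=t(z)+\tau\qquad(z\in Z,\ \tau\in\A^1).\]
We call $E$ \emph{boxed} if there are open subsets $\varnothing=U_0\subset\dots\subset U_a=E$ such that each $Z_i:=U_i\setminus U_{i-1}$ has a flow box $V_i\subset U_i$.
\end{definition}

Nothing is required of $t$ on $V\setminus Z$. By Lemma \ref{lindel}\,b), flow boxes pull back to flow boxes along affine bundles.

\begin{lemma}\label{extend}
Suppose that $E$ is affine and $V\subset E$ is a non-empty open cylinder. There is an affine variety $P$ with morphisms $p,q\colon P\to E$ such that:
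\begin{enumerate}
\item each of $p$ and $q$ makes $P$ a line bundle over $E$;
\item $p^{-1}(V)=q^{-1}(V)=V\times\A^1$, with $p(v,\tau)=v$ and $q(v,\tau)=\tau\cdot v$;
\item $p=q$ on $p^{-1}(E\setminus V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the reduced divisor $E\setminus V$ and let $\partial$ be the vector field generating the translations of $V$. Choose $M\geq2$ such that $\partial$ has poles of order at most $M-2$ along $\Theta$. Let $p\colon P\to E$ be the line bundle $\O(-M\Theta)$, so that
\[ \O(P)=\bigoplus_{j\geq0}H^0(E,\O(jM\Theta))\,\tau^j\ \subset\ \O(V)[\tau].\]
The derivation $\partial$ raises orders of poles by at most $M-1$. Hence the locally nilpotent derivation $\tau\partial$ of $\O(V)[\tau]$ maps $\O(P)$ into the ideal of $p^{-1}(\Theta)$. Its exponential is an automorphism of $P$ fixing $p^{-1}(\Theta)$ pointwise. Set $q:=p\circ\exp(\tau\partial)$.
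\end{proof}

\subsection{Chains.}
Assume that $E$ is affine and boxed. Let $(P_i,p_i,q_i)$ be associated to $V_i$ by Lemma \ref{extend}. Define the variety of \emph{chains}
\[ C_i:=\{(e_i,\dots,e_1)\in P_i\times\dots\times P_1\mid q_j(e_j)=p_{j-1}(e_{j-1})\text{ for }1<j\leq i\}.\]
Let $p,q\colon C_i\to E$ send a chain to its starting point $p_i(e_i)$ and its end point $q_1(e_1)$. Each of these maps is a tower of line bundles.

\begin{lemma}\label{chains}
The morphism $(p,tq)\colon p^{-1}(U_i)\to U_i\times\A^1$, where $p^{-1}(U_i)\subset C_i$, is a stable fibration.
\end{lemma}

\begin{proof}
The morphism is affine, since $C_i$ is affine. We argue by induction on $i$.

The subset $Z_i$ is invariant in $V_i$ and $V_i\subset U_i$. Therefore $p_i^{-1}(U_{i-1})=q_i^{-1}(U_{i-1})$. Over $U_{i-1}\times\A^1$ our morphism factors as
\[ p^{-1}(U_{i-1})\longrightarrow p_i^{-1}(U_{i-1})\times\A^1\xrightarrow{\ p_i\times\mathrm{id}\ }U_{i-1}\times\A^1 .\]
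The first arrow is the base change along $q_i\times\mathrm{id}$ of the morphism for $C_{i-1}$. The second is a line bundle. So the composition is a stable fibration. (For $i=1$ this step is vacuous.)

Now consider chains starting at a point $z\in Z_i$. The first step is $(z,\tau)$ with $\tau$ arbitrary, and it ends at $\tau\cdot z\in Z_i$. This point lies in no $V_j$ with $j<i$, so the remaining steps do not move it. Hence $p^{-1}(z)$ is a vector bundle of rank $i-1$ over the $\tau$-line, on which $tq=t(z)+\tau$. Since $p$ is smooth and $tq$ is smooth on $p^{-1}(z)$, the morphism $(p,tq)$ is smooth along $p^{-1}(z)$. The same description, over any residue field, shows that the fibres over $Z_i\times\A^1$ are affine spaces of dimension $i-1$.
\end{proof}

\begin{proposition}\label{boxed}
If $E$ is affine and boxed, then some vector bundle over $E$ is a trivial family.
\end{proposition}

\begin{proof}
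Put $C:=C_a$, $E_0:=t^{-1}(0)$ and $C^0:=q^{-1}(E_0)$. The flow boxes show that $t$ is smooth, so $E_0$ and $C^0$ are smooth. Define
\[ W:=\{(c,c')\in C^0\times C\mid p(c)=p(c')\}\]
and consider the morphisms over $\A^1$
\[ \alpha\colon W\to E,\ \ (c,c')\mapsto q(c'),\qquad \beta\colon W\to E_0\times\A^1,\ \ (c,c')\mapsto(q(c),tq(c')).\]
The projection $W\to C$ is a base change of $p\colon C^0\to E$, which is a stable fibration by Lemma \ref{chains}. Composing with $q$, we see that $\alpha$ is a stable fibration. Likewise, the map $W\to C^0\times\A^1$, $(c,c')\mapsto(c,tq(c'))$, is a base change of $(p,tq)$. Composing with $q\times\mathrm{id}$, we see that $\beta$ is a stable fibration.

By Lemma \ref{asanuma}, $W\times\A^N$ is a vector bundle over both $E$ and $E_0\times\A^1$ for large $N$. The second description and Lemma \ref{lindel}\,b) show that it is a trivial family.
\end{proof}

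\section{Cylindrical charts}\label{sec:charts}

Given a divisor containing a trivial family, we construct an \'etale chart which is a cylinder and in which the divisor embeds as a closed subset.

\subsection{Avoiding a subset of codimension two.}
Let $\Bbbk$ be a field of characteristic zero and let $c\geq1$. Write $(f_1,\dots,f_c,s)$ for the coordinates on $\A^c_\Bbbk\times\A^1_\Bbbk$. Fix an irreducible polynomial $P$ in one variable over $\Bbbk$. Let $\eta\in\A^c_\Bbbk$ be the closed point $P(f_1)=f_2=\dots=f_c=0$ and set $\ell:=\eta\times\A^1$.

\begin{lemma}\label{avoid}
Let $\Sigma\subset\A^{c+1}_\Bbbk$ be a closed subset of codimension at least two which is disjoint from $\ell$. There is a polynomial coordinate system $(g_1,\dots,g_c,s)$ with $g=f$ on $\ell$, and an affine open neighbourhood $B$ of $\eta$, such that $g^{-1}(B)\cap\Sigma=\varnothing$.
\end{lemma}

\begin{proof}
In any such coordinate system $g^{-1}(\eta)=\ell$. It therefore suffices to make $g|_\Sigma$ finite, for then $g(\Sigma)$ is closed and misses $\eta$. If $c=1$ then $\Sigma$ is finite and we take $g=f$. Assume that $c\geq2$.

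Since $\dim\Sigma<c$, there is a non-zero polynomial $H$ such that
\begin{equation}\label{H}
H\big(s,\,f_2/P(f_1),\dots,f_c/P(f_1)\big)=0\quad\text{on }\Sigma\setminus\{P(f_1)=0\}.
\end{equation}
Replacing $f_j$ by $f_j-\gamma_jP(f_1)$ for $j\geq2$, with general $\gamma_j\in\Bbbk$, we may assume that $H(s,0,\dots,0)\neq0$. Since $\Sigma\cap\ell=\varnothing$, there are also polynomials $G_j$ with
\begin{equation}\label{null}
1=G_1P(f_1)+G_2f_2+\dots+G_cf_c\quad\text{on }\Sigma .
\end{equation}
Let $M$ bound the degrees in $s$ of $H$ and of all the $G_j$. Define
\[ g_j:=f_j+s^{2M+1}f_{j+1}\quad(j<c),\qquad g_c:=f_c .\]
We claim that $s$ is integral over $\Bbbk[g]$ on each irreducible component of $\Sigma$. If not, the function field of some component has a valuation $|\cdot|$, written multiplicatively and trivial on $\Bbbk$, with $|s|>1$ and $|g_j|\leq1$ for all $j$. Put $u:=\max_{j\geq2}|f_j|$ and $v:=\max(1,|f_1|)$. The inequalities $|f_{j+1}|\leq|s|^{-2M-1}\max(1,|f_j|)$ give
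\begin{equation}\label{upper}
u\leq|s|^{-2M-1}v .
\end{equation}
On the other hand,
\begin{equation}\label{lower}
|P(f_1)|\leq|s|^Mu .
\end{equation}
This is clear if $|P(f_1)|\leq u$. Otherwise \eqref{H} yields $1\leq|H(s,0,\dots,0)|\leq|s|^Mu/|P(f_1)|$.

If $|f_1|>1$ then $|P(f_1)|\geq v$, so \eqref{lower} contradicts \eqref{upper}. If $|f_1|\leq1$ then $v=1$ and all $|f_j|\leq1$. Now \eqref{null} and \eqref{lower} give $1\leq|s|^{2M}u$, which again contradicts \eqref{upper}.
\end{proof}

\subsection{Construction of the chart.}

\begin{proposition}\label{chart}
Let $X^\circ$ be a smooth irreducible affine variety of dimension $m$ with a regular function $t$, and let $D\subset X^\circ$ be a reduced divisor. Let $Z\subset D$ be a closed subvariety isomorphic over $\A^1$ to $Z_0\times\A^1$, with $Z_0$ smooth and irreducible. Then there exist a dense open subset $Z_0'\subset Z_0$, an affine open subset $Q\subset X^\circ$ with $Q\cap Z=Z':=Z_0'\times\A^1$, an open cylinder $\Omega\subset\A^m$ and an \'etale morphism $\pi\colon Q\to\Omega$, such that:
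\begin{enumerate}
\item $\pi$ maps $D\cap Q$ isomorphically onto a closed divisor $D'\subset\Omega$, and $\pi^{-1}(D')=D\cap Q$;
\item $\pi|_{Z'}$ commutes with translations.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be the codimension of $Z$. Choose a transcendence basis of $\C(Z_0)$ in $\O(Z_0)\subset\O(Z)$ and lift it to functions $z_1,\dots,z_{m-c}$ on $X^\circ$. Put $\Bbbk:=\C(z_1,\dots,z_{m-c})$. We will construct $Q$, $\Omega\subset\A^{c+1}_\Bbbk$ and $\pi$ for the generic fibre of $(z_1,\dots,z_{m-c})$, with $Q$ containing the whole generic fibre of $Z$. These data and their properties extend over the non-vanishing locus of a polynomial in the $z_j$. Adjoining the $z_j$ as further components of $\pi$ then proves the proposition.

From now on $X^\circ$, $D$ and $Z$ denote the generic fibres. Thus $X^\circ$ is smooth of dimension $c+1$ over $\Bbbk$, and $Z=\A^1_{\Bbbk'}$ for a finite extension $\Bbbk'=\Bbbk(\alpha)$. Let $P$ be the minimal polynomial of $\alpha$, and define $\eta$ and $\ell$ as above.

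\smallskip
\emph{Step 1: a finite projection.} Let $I$ be the ideal of $Z$. The $\Bbbk'[t]$-module $I/I^2$ is projective of rank $c$, hence free. Let $y_1\in\O(X^\circ)$ lift $\alpha$. For $e\in I$ we have $P(y_1+e)\equiv P(y_1)+P'(\alpha)e$ modulo $I^2$, and $P'(\alpha)\neq0$. So we can choose a lift $f_1^0$ of $\alpha$ and $f_2^0,\dots,f_c^0\in I$ such that $P(f_1^0),f_2^0,\dots,f_c^0$ is a basis of $I/I^2$.

The algebra $\O(X^\circ)$ is generated by $t$, $y_1$ and some $y_2,\dots,y_r\in I$. This gives a closed embedding $X^\circ\subset\A^1\times\A^r$ in which $Z=\A^1\times\{o\}$ for a closed point $o$. Represent the $f_j^0$ by polynomials in $t$ and $y$. Choose $M$ larger than their degrees in $y$, and so large that the sheaf $\mathfrak m_o^2(M)$ on $\PP^r$ is globally generated. Set $f_j:=f_j^0+G_j$, where $G_1,\dots,G_c$ are general elements of $\mathfrak m_o^2\subset\Bbbk[y]$ of degree at most $M$.

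The morphism $f=(f_1,\dots,f_c)$ is smooth along $Z$, and $Z$ is an open and closed subscheme of $f^{-1}(\eta)$. The closure of $D$ in $\A^1\times\PP^r$ has boundary of dimension less than $c$, so the leading forms of the $G_j$ have no common zero on it. It follows that the graph of $f|_D$ is closed in $\A^1\times\PP^r\times\A^c$. Hence
\[(f,t)\colon D\to\A^c\times\A^1\quad\text{is finite.}\]
Moreover, $D\setminus Z$ has dimension at most $c$ and our linear system has no base points on it. By the usual dimension count,
\[ D\cap f^{-1}(\eta)=Z\sqcup\Xi\quad\text{with $\Xi$ finite.}\]

\emph{Step 2: moving $\Xi$ to infinity.} Let $\Lambda$ be the local ring of $\A^c$ at $\eta$. By Zariski's main theorem, the finite morphism $D_\Lambda\to\A^1_\Lambda$ is the restriction of a finite morphism $\widehat D\to\PP^1_\Lambda$, with $\widehat D$ reduced and $D_\Lambda$ dense in it. The closed fibre of $\widehat D$ over $\Lambda$ consists of the closure of $Z$, the isolated points $\Xi$, and finitely many points with $t=\infty$.

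By Stein factorization, $H^0(\widehat D,\O)$ is a semilocal ring whose maximal ideals correspond to the connected components of this fibre. It therefore contains an element $h$ equal to $0$ at the points of $\Xi$ and to $1$ at all other points of the fibre. Choose $t_0\in\C$ which is not a value of $t$ on $\Xi$, and put
\[ s:=t_0+(t-t_0)/h .\]
This defines a morphism to $\PP^1$ near the closed fibre, and hence on all of $\widehat D$ by properness. On the closed fibre, $s=t$ on $Z$ and $s=\infty$ elsewhere. So the proper morphism $(f,s)\colon\widehat D\to\PP^1_\Lambda$ restricts over $\ell$ to an isomorphism $Z\to\ell$. It is thus finite over a neighbourhood of $\ell$, and by Nakayama's lemma it is a closed embedding over a smaller neighbourhood.

\smallskip
\emph{Step 3: the cylinder.} Lift $h|_{D_\Lambda}$ to $\O(X^\circ_\Lambda)$. Then $\pi:=(f,s)$ is defined and \'etale on a neighbourhood of $Z$ in $X^\circ$. Let $D'\subset\A^{c+1}$ be the closure of the image of those components of $D$ which meet $Z$. By Step 2, $\pi$ identifies an open neighbourhood of $Z$ in $D$ with an open neighbourhood of $\ell$ in $D'$.

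Every neighbourhood of the closed subset $Z$ of $X^\circ$ contains a principal one. We may therefore choose an affine $Q\supset Z$ on which $\pi$ is \'etale and such that $D\cap Q\to D'$ is an open embedding with dense image. Then $D\cap Q$ is open and closed in $Q\cap\pi^{-1}(D')$. After shrinking $Q$ the two coincide.

The set $\Sigma:=D'\setminus\pi(D\cap Q)$ is closed, has codimension at least two, and misses $\ell$. Let $\Omega:=g^{-1}(B)\cong B\times\A^1$ be given by Lemma \ref{avoid}. Replace $Q$ by $\pi^{-1}(\Omega)$ and $D'$ by $D'\cap\Omega$. Property a) holds because $\Omega\cap\Sigma=\varnothing$. Property b) holds because $\pi(Z)=\ell$ and $s=t$ on $Z$.
\end{proof}

\section{Construction of flow boxes}\label{sec:boxes}

We now transfer the flow from the chart to a vector bundle over the given variety, and prove Theorem \ref{thmC}.

In \S\ref{sec:exchange} and \S\ref{sec:global}, $X$ is a smooth irreducible variety with a regular function $t$ and an open subset $S\cong\A^m$. Put $D:=X\setminus S$. We fix $Z'\subset Q\subset X$ and $\pi\colon Q\to\Omega$ with the properties listed in Proposition \ref{chart}.

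\subsection{Exchanging base and fibre.}\label{sec:exchange}

\begin{lemma}\label{exchange}
For some $L\geq2$ there is a torsor $R^+\to S\cup Q$ under $\O(-LD)^{\oplus m}$ which contains a flow box along $R^+|_{Z'}$.
\end{lemma}

\begin{proof}
Let $d'$ be a reduced polynomial defining $D'\subset\Omega$. Then $d:=d'\circ\pi$ generates the ideal of $D\cap Q$. Let $x=(x_1,\dots,x_m)$ be coordinates on $S$. Both $x$ and $\pi$ are \'etale coordinates on $Q\setminus D$, so the Jacobian matrix $A:=\partial\pi/\partial x$ is invertible over $\O(Q)[1/d]$. Choose $M$ such that the entries of $x$, $A$ and $A^{-1}$ lie in $d^{-M}\O(Q)$, and put $L:=2M+3$.

Define $R^+$ by gluing $S\times\A^m\ni(y,b)$ to $Q\times\A^m\ni(y,w)$ along
\begin{equation}\label{glue}
b=\pi(y)+d(y)^Lw .
\end{equation}
This is a torsor under $\O(-LD)^{\oplus m}$, and $b$ is a morphism $R^+\to\A^m$. On the second chart,
\begin{equation}\label{dd}
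d'(b)\in d\cdot\big(1+d^{L-1}\O(Q\times\A^m)\big).
\end{equation}
Hence $b^{-1}(D')$ is the disjoint union of two closed subsets of $b^{-1}(\Omega)$. One of them is $\Delta:=(D\cap Q)\times\A^m$, and the other lies over $S$. Let $R\subset b^{-1}(\Omega)$ be the complement of the latter. The fibres of $b\colon R\to\Omega$ over $\Omega\setminus D'$ are copies of $S$, with coordinates $x$. The fibres over $D'\cong D\cap Q$ are affine spaces with coordinates $w$. We claim that $b\colon R\to\Omega$ is an affine bundle.

Since $\pi$ is \'etale and an isomorphism over $D'$, it induces isomorphisms $\O(\Omega)/(d')^j\cong\O(Q)/(d)^j$ for all $j$. So there are a vector $\tilde x$ and a matrix $\tilde A$, with entries in $(d')^{-M}\O(\Omega)$, such that $\tilde x\circ\pi\equiv x$ and $\tilde A\circ\pi\equiv A$ modulo $d^{2L}\O(Q)$. Put
\[ \omega:=d'(b)^{-L}\,\tilde A(b)\,\big(\tilde x(b)-x(y)\big).\]
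This is regular on $R\setminus\Delta$. We compute it in the local ring of a point of $\Delta$. By \eqref{glue}, \eqref{dd} and Taylor's formula, every $G\in(d')^{-M}\O(\Omega)$ satisfies
\[ G(b)\equiv G(\pi)+d^L\,(\partial G)(\pi)\,w\pmod{d^{2L-M-2}},\]
where $\partial G$ is the row of partial derivatives. Therefore
\[ \tilde x(b)-x(y)\equiv d^LA^{-1}w\pmod{d^{2L-M-2}},\qquad \tilde A(b)\equiv A\pmod{d^{L-M-1}}.\]
The product is congruent to $d^Lw$ modulo $d^{2L-2M-2}=d^{L+1}$. By \eqref{dd}, $\omega$ is regular along $\Delta$ and $\omega|_\Delta=w$.

The matrix $A^{-1}(\tilde A\circ\pi)$ is regular on $Q$ and equals the identity on $D\cap Q$. As $\pi$ is open, $D'$ has a neighbourhood $\Omega'\subset\Omega$ such that $\tilde A$ is invertible on $\Omega'\setminus D'$. Over $\Omega'\setminus D'$, the vector $\omega$ is then an invertible affine-linear function of $x$. Thus $(b,\omega)\colon R|_{\Omega'}\to\Omega'\times\A^m$ is a bijective morphism of smooth irreducible varieties, hence an isomorphism. We have trivialized $R$ over $\Omega'$ and over $\Omega\setminus D'$, with an affine-linear transition function. This proves the claim.

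By Lemma \ref{lindel}\,b), $R$ is a cylinder and $b$ commutes with translations. The subset $R^+|_{Z'}$ is contained in $R$, where it is the preimage of the closed invariant subset $\pi(Z')$. On it we have $b=\pi(y)$. Proposition \ref{chart}\,b) now shows that $R$ is a flow box along $R^+|_{Z'}$.
\end{proof}

\subsection{Passing to a vector bundle.}\label{sec:global}
The torsor $R^+$ need not extend to $X$. We remedy this by adding two more fibre coordinates.

\begin{proposition}\label{global}
There is a vector bundle $F\to X$ with a regular function $\xi$ such that each of the subvarieties $F|_{Z'}\cap\{\xi\neq0\}$ and $F|_{Z'}\cap\{\xi=0\}$ has a flow box contained in $F|_{S\cup Q}$.
\end{proposition}

\begin{proof}
Choose a line bundle $\mathcal L$ on $X$ with a section $u$ whose zero set is $X\setminus Q$. After passing to a power, the components of $u\pi$ extend to sections of $\mathcal L$. Let $\sigma$ be the canonical section of $\O(D)$. Set
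\[ F:=\O\oplus\mathcal L(-LD)\oplus\O(-LD)^{\oplus m},\qquad \varphi:=u\xi+\sigma^L\zeta\in\mathcal L,\]
where $\xi$ and $\zeta$ denote the first two components. Let $T\subset\O\oplus\mathcal L(-LD)$ be the open subset $\varphi\neq0$. It lies over $S\cup Q$, where the bundle map $\varphi$ is surjective. So $T$ is an affine bundle over the $\C^*$-torsor of non-zero vectors in $\mathcal L|_{S\cup Q}$.

The formula $b=(\xi/\varphi)\,u\pi$ defines a morphism $T\to\A^m$. Over $Q$ it can be written as $b=\pi-(\sigma^L\zeta/\varphi)\pi$. By \eqref{glue}, it is a section of the pullback of the torsor $R^+$ to $T$. This section identifies $T\times_XR^+$ with the open subset $\{\varphi\neq0\}$ of $F$.

Let $R\subset R^+$ be the flow box of Lemma \ref{exchange} and put $V:=T\times_XR\subset F$. By Lemma \ref{lindel}\,b), $V$ is a flow box along $V\cap F|_{Z'}$. Over $Z'$ we have $\varphi=u\xi$, so this subvariety is $F|_{Z'}\cap\{\xi\neq0\}$. The function $\xi$ is invertible on it, hence constant on each orbit in it. It follows that $V$ is also a flow box along $F|_{Z'}\cap\{\xi=1\}$. The automorphism $\xi\mapsto\xi-1$ of $F$ carries $V$ to a flow box along $F|_{Z'}\cap\{\xi=0\}$.
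\end{proof}

\subsection{Proof of Theorem \ref{thmC}.}\label{sec:proofC}
Put $S:=U_1$ and $D:=X\setminus S$. Then $S$ is an affine space and is a flow box along itself.

We first refine the other strata. Let $Z=Z_0\times\A^1$ be one of them, let $U\supset S$ be the union of the preceding strata, and let $X^\circ$ be an affine open subset in which $Z$ is closed. Choose a non-empty smooth irreducible principal open subset $Z_0^1\subset Z_0$, and put $Z^1:=Z_0^1\times\A^1$. Then $U\cup Z^1$ is open in $X$, and $Z^1$ is closed in a principal open subset of $X^\circ$. By shrinking this subset around $Z^1$, we may assume that it lies in $U\cup Z^1$. Proposition \ref{chart} gives $Z'=Z_0'\times\A^1$ and $Q$, where $U\cup Z'$ is open and contains $S\cup Q$. We repeat the procedure with $U\cup Z'$ and $(Z_0\setminus Z_0')\times\A^1$. It terminates by Noetherian induction.

Each of the refined strata $Z'\neq S$ now has a vector bundle $F$ as in Proposition \ref{global}. Let $E$ be the pullback to $\mathcal J$ of the direct sum of all these bundles. It is a smooth irreducible affine variety, and an affine bundle over each $F$. Stratify $E$ by the preimages of the strata of $X$. Then split the preimage of each $Z'$ into the part $\xi\neq0$, followed by the part $\xi=0$. The pullbacks of $S$ and of the flow boxes from Proposition \ref{global} show that $E$ is boxed. Here we use that the first of the two flow boxes meets $F|_{Z'}$ only in the part $\xi\neq0$.

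By Proposition \ref{boxed}, some vector bundle over $E$ is a trivial family. It is a vector bundle over $\mathcal J$ by Lemma \ref{lindel}\,a), and the theorem follows from Lemma \ref{lindel}\,c). \qed

\section{Calogero-Moser spaces and Hilbert schemes}

In our applications the stratification comes from a contracting $\C^*$-action.

\subsection{Contracting families.}
Let $\C^*$ act on a smooth irreducible quasi-projective variety $X$. We call the action \emph{contracting} if $\lim_{\lambda\to0}\lambda x$ exists for every $x\in X$. Its \emph{source} is the fixed component whose attracting set is dense.

\begin{lemma}\label{bb}
Suppose that the action is contracting and that its source contains a dense open affine space. Let $t\colon X\to\A^1$ be a smooth morphism with $t(\lambda x)=\lambda^et(x)$ for some $e>0$. Then $t$ is admissible.
\end{lemma}

\begin{proof}
By \cite{BB}, the attracting set of a fixed component $\Phi$ is smooth and locally closed, and the limit map to $\Phi$ is affine. By \cite{Sum}, $X$ embeds equivariantly in a projective space and is covered by invariant affine open subsets. Order the attracting sets by the lowest weight of a non-zero homogeneous coordinate. Then initial unions are open, and the source comes first.

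Let $\Phi^\circ\subset\Phi$ be a non-empty affine open subset. The coordinate ring of its attracting set is a non-negatively graded algebra $\O(\Phi^\circ)\oplus I$. Any graded splitting of $I\to I/I^2$ identifies it with the symmetric algebra of the projective module $I/I^2$. Indeed, the induced map is a surjection between domains of the same dimension.

At a fixed point, $dt$ is non-zero on the tangent vectors of weight $e$, and these are tangent to the attracting set. So $t$ spans a free direct summand of $I/I^2$. Choosing the splitting to contain $t$, we identify the attracting set of $\Phi^\circ$ over $\A^1$ with $F\times\A^1$, for a vector bundle $F\to\Phi^\circ$. If $\Phi^\circ$ is an affine space then so is $F$, by Lemma \ref{lindel}\,a). If $\Phi^\circ=\Phi\cap X^\circ$ for an invariant affine open subset $X^\circ$, then the attracting set of $\Phi^\circ$ is a closed subset of $X^\circ$.

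Cover each $\Phi$ by a finite sequence of subsets of the form $\Phi\cap X^\circ$. For the source, put the given affine space at the start of the sequence. The attracting sets of the successive differences satisfy Definition \ref{def:adm}.
\end{proof}

\begin{corollary}\label{family}
Let $\N\to\z$ be a smooth morphism to a vector space, with $\N$ projective over an affine variety, and with $\N$ and the central fibre $\N_0$ irreducible. Suppose that $\N$ has a contracting action which covers scaling of $\z$ with a positive weight. Suppose also that the source of $\N_0$ contains a dense open affine space. Then there is an affine bundle $\mathcal J_0\to\N_0$ with the following property. For every $\theta\in\z$ such that $\N_\theta$ is affine, and for all large $N$,
\[ \N_\theta\times\A^{r+N}\cong\mathcal J_0\times\A^N,\qquad r:=\dim\mathcal J_0-\dim\N_0 .\]
This isomorphism identifies the two pullbacks of every vector bundle on $\N$.
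\end{corollary}

\begin{proof}
There is an affine morphism $\N\to\PP^M$. The rank one idempotents in $\mathrm{End}(\C^{M+1})$ form an affine variety, which is a torsor under the cotangent bundle of $\PP^M$. The cotangent bundle is a subbundle of the trivial bundle $\mathrm{End}(\C^{M+1})$. Take the fibre product of the torsor with the quotient bundle, and let $\mathcal J$ be its pullback to $\N$. Then $\mathcal J$ is affine. Over an affine fibre $\N_\theta$ the torsor has a section and the subbundle splits off, so $\mathcal J_\theta\cong\N_\theta\times\A^r$. This settles the case $\theta=0$.

Let $\theta\neq0$ and let $X$ be the preimage of the line $\C\theta$. It is smooth, and it is connected because every orbit closure meets $\N_0$. It has the same source as $\N_0$, since the normal direction to $\N_0$ is attracting. By Lemma \ref{bb} and Theorem \ref{thmC}, $\mathcal J|_X\times\A^N$ is a trivial family. Comparing its fibres over $0$ and $\theta$ gives the isomorphism. The last claim follows from Lindel's theorem.
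\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}\label{sec:cyclic}
We follow the notation of \cite[\S3]{Prz}. Consider the framed doubled cyclic quiver with $l$ vertices and dimension vector $n\delta$. Let $\mu(\mathbf X,\mathbf Y,I,J)=[\mathbf X,\mathbf Y]+JI$ be the moment map for $G=(\GL_n)^l$, and let $\z\cong\C^l$ be the centre of the Lie algebra of $G$. For a generic stability condition $\chi$, put
\[ \N:=\mu^{-1}(\z)^{\chi\text{-st}}/G\longrightarrow\z .\]
We recall the following facts.
\begin{enumerate}
\item This morphism is smooth, $\N$ is projective over $\mu^{-1}(\z)/\!\!/G$, and $\N_0=\mathcal M_\chi(n\delta)$. Each fibre $\N_\theta$ is a projective symplectic resolution of the affine quiver variety $\mathcal X_\theta(n\delta)$ \cite{Nak,BC}.
\item A smooth Calogero-Moser space $\Y_\h$ is isomorphic to $\mathcal X_\theta(n\delta)$ for some $\theta\in\z$ \cite{EG,Mar}.
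\item For each $l$-core $\nu$ there is a generic $\chi$ such that $\mathcal M_\chi(n\delta)\cong\Hilb_K^\nu$ as algebraic varieties. For $\nu=\varnothing$ the tautological bundles correspond \cite[\S7]{Gor}, \cite{Maf}.
\end{enumerate}
A crepant resolution of a smooth variety is an isomorphism, so $\Y_\h\cong\N_\theta$.

For positive integers $a$ and $b$, let $\C^*$ act by
\[\lambda\cdot(\mathbf X,\mathbf Y,I,J)=(\lambda^a\mathbf X,\lambda^b\mathbf Y,\lambda^{a+b}I,J).\]
All non-constant homogeneous $G$-invariants have positive weight, so the action on $\N$ is contracting. It scales $\z$ with weight $a+b$. The underlying two-dimensional torus contains the $\C^*$ considered in \cite{Gor,Prz}, whose fixed points in $\N_0$ are labelled by the $l$-multipartitions of $n$. For general $a$ and $b$ our action therefore has finitely many fixed points, and its source is a point.

Corollary \ref{family} now gives parts a) and c) of the theorem. Applied to the tautological bundle on $\N$, it gives part b). \qed

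\subsection{Proof of Theorem \ref{thmB}.}\label{sec:conical}
Let $\N\to H^2(Y,\C)$ be the universal Poisson deformation of $Y$. It is smooth over the base and projective over an affine variety. The conical action extends to $\N$, contracts this affine variety to a point, and scales the base with a positive weight \cite{Nam}, \cite[\S2.1]{BPW}. By universality the given torus also acts on $\N$, and it acts trivially on the base. Multiply a large power of the conical action by a cocharacter of the torus, both chosen generically. The resulting action is contracting and has finitely many fixed points. The first assertion follows from Corollary \ref{family}.

Next, let $G$ be a symplectic reflection group acting on $V$. If $G$ has a smooth Calogero-Moser space, then $V/G$ has a projective symplectic resolution \cite{Nam}. For any such resolution $Y$, every Calogero-Moser space of $G$ is crepantly resolved by a fibre of $\N$ \cite{GK,Bel}. Hence the smooth Calogero-Moser spaces are affine fibres of $\N$.

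In case a), let $\C^*$ act with weights $1$ and $-1$ on $\mathfrak h$ and $\mathfrak h^*$. This action lifts to $Y$. Its fixed locus is a symplectic subvariety of the fibre over the origin, and that fibre is isotropic \cite{Kal}. So the fixed locus is finite and the first assertion applies.

In case b) we may assume that $\Gamma$ is not cyclic, by a). Consider the conical action induced by scaling $\C^2$. The exceptional curve $C\cong\PP^1$ at the trivalent vertex of the Dynkin diagram contains three fixed points, so it is fixed pointwise. Its normal weight equals the weight of the symplectic form, which is positive. At a set of $n$ distinct points of $C$, the tangent space of $Y$ thus has $n$ zero weights and $n$ positive weights. The source of $Y$ is therefore $\Hilb_n(C)\cong\PP^n$, and Corollary \ref{family} applies. \qed

\subsection{The hypothesis on the source.}
We conclude by showing that a contracting action alone is not sufficient.

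\begin{example}\label{ex}
Let $\widetilde X$ be a small resolution of the threefold $xy=s(s-t)$. Its fibre over $t=0$ is $T^*\PP^1$, and its fibre over $t=1$ is a smooth Calogero-Moser space of type $G(2,1,1)$. Let $X\subset\widetilde X$ be the open subset $x\neq1$. The action with weights $(0,2,1,1)$ on $(x,y,s,t)$ is contracting on $X$, and $t$ is smooth. The proof of Lemma \ref{bb} gives conditions a) and b) of Definition \ref{def:adm}. The source is $\A^1\setminus\{1\}$.

The fibres $X_0$ and $X_1$ have no affine bundle in common. Indeed, on any affine bundle over either of them, the group of units modulo constants is generated by $x-1$. An isomorphism of total spaces would therefore match the fibres of $x$. But all fibres of $x$ on $X_0$ are connected, whereas the fibre $x=0$ on $X_1$ consists of two disjoint lines.
\end{example}

We do not know whether the hypothesis on the source holds for every conical symplectic resolution, or whether the affine bundle in Theorem \ref{thmA} can be made $\C^*$-equivariant.

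\end{document}
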